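\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\makeatletter
\renewcommand{\endproof}{\qed\@endtheorem}
\makeatother
\newenvironment{namedproof}[1]{\begin{proof}[#1]}{\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}

\begin{document}

\title{Simulating monotone paths by Simplex pivots\\on arbitrary polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Simulating monotone paths by Simplex pivots}
\institute{}
\maketitle

\begin{abstract}
We ask when short monotone paths on a polytope yield short sequences of
Simplex pivots, degenerate ones included. Sanit\`a recently showed that
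they do on $0/1$-polytopes. We prove that, for general polytopes, the
answer depends on the inequalities used to describe the polytope.

Any system of $n$ inequalities in $d$ variables can be extended by fewer
than $dn^2$ redundant ones, chosen independently of the objective, so
that the Simplex method can follow \emph{every} monotone path with at
most $d-1$ pivots per edge. This overhead is optimal up to a factor of
two.

Without redundant inequalities no such simulation exists. There are
$4$-polytopes of bounded monotone diameter on which arbitrarily many
pivots are necessary. Moreover, a polynomial pivot bound for linear
programs in which every vertex has a monotone path of constant length to
an optimum would imply the polynomial Hirsch conjecture, whose disproof
has recently been reported.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dantzig's Simplex method~\cite{Dantzig} for linear programs (LPs) is
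usually pictured as a walk along the edges of a polytope, with the
objective value increasing at every step. Such a walk is called a
\emph{monotone path}. This picture has motivated a large body of work on
short monotone paths, and polynomial bounds on their length are known for
many polytopes of combinatorial interest.

The algorithm itself, however, moves between \emph{bases}. A
\emph{Simplex pivot} replaces one tight inequality by another, and is
permitted only if the inequality being released opens an improving
direction. At a degenerate vertex a basis sees only some of the edges,
and further pivots are needed to expose a desired one. These pivots must
again be improving, and the only improving direction may lead along a
different edge. Perturbing the LP does not remove the difficulty, since
it replaces the polytope by another one, on which the short paths may be
lost.

This leaves a basic question, discussed in~\cite{BDLKS,BKS,KS} and posed
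for general polytopes in~\cite{San}: \emph{do short monotone paths imply
short sequences of Simplex pivots?} Even for $0/1$-polytopes, where paths
of linear length go back to Naddef~\cite{Naddef}, a positive answer was
found only recently, by Sanit\`a~\cite{San}. Her argument uses the fact
that a vertex of a $0/1$-polytope is determined by the smallest face it
shares with a fixed target vertex. This property already fails for
half-integral polygons.

\subsection{Results and comparison with earlier work}

We answer the question for arbitrary polytopes. The answer is positive
after a simple preprocessing step that leaves the polytope unchanged,
and negative without it.

For a polytope $P$ and an objective $c$, let $D(P,c)$ be the least number
$L$ such that every vertex has a monotone path of at most $L$ edges to an
optimal vertex. The \emph{monotone diameter} of $P$ is the maximum of
$D(P,c)$ over all $c$. The \emph{completion} of a system
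$a_i\T x\leq b_i$, $i=1,\ldots,n$, in $d$ variables is obtained by adding
the redundant inequalities
\begin{equation}\label{eq:completion}
 (k a_g+a_i)\T x\leq k b_g+b_i\qquad(g\neq i,\quad k=1,\ldots,d-1).
\end{equation}

\begin{theorem}\label{thm:follow}
Let $P\subseteq\R^d$, $d\geq2$, be a polytope described by the completion
of a system of inequalities, and let $c$ be any objective.
\begin{enumerate}[label=(\alph*)]
\item Every monotone path with $L$ edges can be followed exactly by at
most $(d-1)L$ Simplex pivots, starting from any basis at which its first
edge is available.
\item From every feasible basis, an optimal basis can be reached by at
most $(d-1)D(P,c)+2d$ Simplex pivots.
\end{enumerate}
\end{theorem}

The completion introduces no variables and depends neither on the
objective nor on the path. Its inequalities need not be stored: given the
next vertex of the path, each pivot is found with $O(nd+d^3)$ arithmetic
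operations. The factor $d-1$ is optimal up to a factor of two, whatever
redundant inequalities are allowed (Proposition~\ref{prop:tight}).

Theorem~\ref{thm:follow} turns every bound on monotone paths into a bound
on Simplex pivots. For instance, the bound $3d$ of~\cite{BlackShadows}
gives at most $3d^2$ pivots on half-integral polytopes with a generic
objective. Likewise, any rule for selecting improving edges, such as a
shadow, steepest-edge or greatest-improvement rule, can be carried out
edge for edge after the first nondegenerate pivot.

Our other two results show that the added inequalities cannot be
dispensed with. Both concern the \emph{facet description} of a
full-dimensional polytope, which has one inequality per facet.

\begin{theorem}\label{thm:four}
For every $N\geq1$ there is a $4$-dimensional polytope with $14N$
vertices and monotone diameter at most $400$ that has the following
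property. For some objective and some initial vertex, every sequence of
Simplex pivots in the facet description that reaches the optimum contains
at least $2N-1$ nondegenerate pivots, whichever basis of the initial
vertex it starts from.
\end{theorem}

Hence no function of the dimension and the monotone diameter bounds the
number of pivots. Dimension four is the smallest in which this happens
(Remark~\ref{rem:three}). One might still hope for a bound that is also
allowed to depend polynomially on the number of facets. The next theorem
shows that short paths from every vertex are of no help towards such a
bound.

\begin{theorem}\label{thm:reduction}
Let $Q$ be a simple polytope of dimension at least two with $m$ facets,
and let $c$ be nonconstant on every edge of $Q$. There are a polytope $P$
with at most $4m+18$ facets and an objective $C$ such that
$D(P,C)\leq102$, but in the facet description of $P$ at least $D(Q,c)$
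Simplex pivots are needed to reach an optimal vertex from some
nondegenerate vertex.
\end{theorem}

\begin{corollary}\label{cor:hirsch}
If the diameter of polytopes is not bounded by a polynomial in the number
of facets, then neither is the number of Simplex pivots needed on facet
descriptions of LPs with $D(P,C)\leq102$.
\end{corollary}

The hypothesis of the corollary is the failure of the polynomial Hirsch
conjecture, which OpenAI has recently reported to have proved
(see~\cite[Section~1]{CW}). None of our three theorems depends on that
result.

The closest earlier results are the following. Kukharenko and
Sanit\`a~\cite{KS} leave a degenerate vertex within $d-1$ degenerate
pivots, without control over the edge taken. Black, Kafer and
Sanit\`a~\cite{BKS} follow one prescribed shadow edge from a compatible
basis. The basis they arrive at need not be compatible, so the step
cannot simply be repeated. They also show that a given edge can be out of
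reach from a badly chosen initial basis. In Theorem~\ref{thm:four}, by
contrast, the choice of the initial basis is immaterial and the
obstruction recurs arbitrarily often. Finally, \cite{San} obtains
$O(d^3)$ pivots for every description of a $0/1$-polytope, and matches
the objective values along a path without visiting its vertices.
Theorems~\ref{thm:four} and~\ref{thm:reduction} show that this weaker
form of simulation does not extend to general polytopes either.

The proof of Theorem~\ref{thm:follow} borrows from~\cite{BKS,KS,San} the
idea of never releasing an inequality that is tight at the target.
Positive combinations of inequalities are classical, under the name of
surrogate constraints~\cite{Glover}, and~\cite{BDLKS,BKS} make use of the
possibly redundant bounds $0\leq x_i\leq1$. The new point is that
combinations of two inequalities can keep the current direction
\emph{infeasible} until it coincides with the desired edge, so that no
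other edge is ever forced on us.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Bases and Simplex pivots.}
We consider $\max\{c\T x:x\in P\}$, where
$P=\{x\in\R^d:a_i\T x\leq b_i,\ i=1,\ldots,n\}$ is a nonempty polytope. A
\emph{(feasible) basis} at a vertex $x$ is a set $B$ of $d$ inequalities
that are tight at $x$ and have linearly independent normals. For
$j\in B$, the \emph{basic direction} $r^j$ obtained by \emph{releasing}
$j$ is given by $a_j\T r^j=-1$ and $a_i\T r^j=0$ for
$i\in B\setminus\{j\}$. It is \emph{improving} if $c\T r^j>0$. The basis
is \emph{optimal} if it has no improving basic direction.

A \emph{Simplex pivot} selects an improving $r^j$ and moves to the last
point $x'$ of $P$ on the ray from $x$ in direction $r^j$. It then
replaces $j$ by any inequality $h$ that is tight at $x'$ and satisfies
$a_h\T r^j>0$. The pivot is \emph{degenerate} if $x'=x$. Otherwise
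$[x,x']$ is an edge of $P$, and we call this edge \emph{available} at
$B$. Every improving edge at $x$ is available at some basis of $x$.

These are the usual pivots for the standard equality form in the $n$
slack variables, which has $n-d$ equations. The members of $B$ correspond
to the nonbasic variables, and $c\T r^j$ is a reduced cost.

\paragraph{Leaving a vertex and certifying optimality.}
We use two known results, translated to this notation. The second builds
on~\cite{FT}.

\begin{lemma}[{\cite[Theorem~1]{KS}}]\label{lem:escape}
From any basis at a nonoptimal vertex, at most $d-1$ degenerate Simplex
pivots lead to a basis at which an improving edge is available.
\end{lemma}

\begin{lemma}[{\cite[Lemma~5]{San}}]\label{lem:cleanup}
From any basis at an optimal vertex, at most $d$ degenerate Simplex
pivots lead to an optimal basis.
\end{lemma}

\paragraph{Walls.}
A \emph{wall} at $x$ is a set $W$ of $d-1$ inequalities tight at $x$
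whose normals, together with $c$, are linearly independent. Its direction
$r(W)$ is orthogonal to these normals and satisfies $c\T r(W)=1$. If
$r^j$ is improving at $B$, then $W=B\setminus\{j\}$ is a wall and $r(W)$
is a positive multiple of $r^j$. We then say that $B$ \emph{offers} $W$.

For $w\in W$, define $y^w$ by $c\T y^w=0$, $a_w\T y^w=-1$ and
$a_i\T y^w=0$ for $i\in W\setminus\{w\}$. Every $r'$ with $c\T r'=1$
satisfies
\begin{equation}\label{eq:decomp}
 r'-r(W)=\sum_{w\in W}(-a_w\T r')\,y^w,
\end{equation}
since both sides have the same inner products with $c$ and with the
normals of $W$.

\section{Following a monotone path}\label{sec:follow}

In this section the Simplex method works on the completion of a given
system, whose own inequalities we call \emph{original}. We first describe
one exchange in terms of walls.

\begin{lemma}\label{lem:exchange}
Let $W$ be a wall at $x$ and $r=r(W)$. Let $h$ be tight at $x$ with
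$a_h\T r>0$, and let $w\in W$ satisfy $a_h\T y^w<0$. Then $W\cup\{h\}$ is
a basis at $x$ that offers the wall $W'=(W\setminus\{w\})\cup\{h\}$, and
\[
 r(W')=r+\theta y^w,\qquad\text{where }\theta=\frac{a_h\T r}{-a_h\T y^w}>0.
\]
\end{lemma}
\begin{proof}
As $a_h\T r\neq0$, the normals of $W\cup\{h\}$ are linearly independent.
The vector $r+\theta y^w$ is orthogonal to the normals of $W'$, and its
inner products with $a_w$ and $c$ are $-\theta$ and $1$. So it is a
positive multiple of the basic direction that releases $w$, and it is
improving.
\end{proof}

\paragraph{Turning from one edge to the next.}
Let $x^-,x,x^+$ be consecutive vertices of a monotone path, and let $r'$
be the multiple of $x^+-x$ with $c\T r'=1$. Let $T$ be the set of
original inequalities that are tight on the edge $[x,x^+]$. For $g\in T$
and $1\leq k\leq d-1$, let $H(g,k)$ consist of the inequality $g$ and the
inequalities~\eqref{eq:completion} with normals $ka_g+a_i$,
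$i\in T\setminus\{g\}$. All members of $H(g,k)$ are tight on $[x,x^+]$.

\begin{algorithm}[t]
\caption{Turning procedure}\label{alg:turn}
\begin{algorithmic}[1]
\Require a basis at $x^-$ offering a wall $W$ whose direction is that of
$x-x^-$
\For{$k=1,\ldots,d-1$}
\State $r\gets r(W)$; stop if $r=r'$
\If{$k=1$ or $a_g\T r=0$}
\State choose $g\in T$ with $a_g\T r>0$
\EndIf
\State choose $w\in W$ with $a_w\T r'<0$ and $a_g\T y^w<0$\label{line:w}
\State among the $h\in H(g,k)$ with $a_h\T y^w<0$, choose one minimizing
$a_h\T r/(-a_h\T y^w)$
\State pivot along $r$ to the basis $W\cup\{h\}$, and set
$W\gets(W\setminus\{w\})\cup\{h\}$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:turn}
From any basis at $x^-$ at which $[x^-,x]$ is available,
Algorithm~\ref{alg:turn} reaches a basis at $x$ at which $[x,x^+]$ is
available. It performs at most $d-1$ Simplex pivots, of which only the
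first is nondegenerate.
\end{lemma}
\begin{proof}
The normals of $T$ span the orthogonal complement of $r'$. Hence $r'$ is
the only vector $r$ with $c\T r=1$ that is orthogonal to all of them.
This gives the following observation.
\begin{enumerate}[label=($*$)]
\item If $c\T r=1$, $r\neq r'$ and $a_i\T r\geq0$ for all $i\in T$, then
$a_g\T r>0$ for some $g\in T$. For any such $g$ and any $k$, all
$h\in H(g,k)$ satisfy $a_h\T r>0$.
\end{enumerate}
We show that, whenever iteration $k$ reaches line~\ref{line:w}, the set
$W$ is a wall at $x$ offered by the current basis, and
\begin{enumerate}[label=(\roman*)]
\item at least $k-1$ members of $W$ are tight on $[x,x^+]$;
\item $a_h\T r>0$ for every $h\in H(g,k)$.
\end{enumerate}

For $k=1$, the members of $W$ are tight on $[x^-,x]$, so $W$ is a wall at
$x$. Each $i\in T$ is tight at $x$ and valid at $x^-$, which gives
$a_i\T r\geq0$. Also $r\neq r'$, because the vertex $x$ does not lie
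between $x^-$ and $x^+$. So $(*)$ applies.

Now assume the claim for iteration $k$. The coefficients $-a_w\T r'$
in~\eqref{eq:decomp} are nonnegative, because the members of $W$ are
tight at $x$ and valid at $x^+$. Since $a_g\T(r'-r)=-a_g\T r<0$, an index
$w$ as in line~\ref{line:w} exists. The inequality $g$ is then a
candidate for $h$, so $h$ exists too. It is tight at $x$, and
$a_h\T r>0$ by (ii). Therefore passing to $W\cup\{h\}$ is a Simplex
pivot, which traverses $[x^-,x]$ if $k=1$ and is degenerate otherwise.

By Lemma~\ref{lem:exchange}, the new basis offers the new wall, whose
direction is $\hat r=r+\theta y^w$. As $h$ is tight on $[x,x^+]$ and $w$
is not, the new wall has at least $k$ members tight on this edge. The
minimal choice of $h$ gives
\begin{equation}\label{eq:weak}
 a_g\T\hat r\geq0\qquad\text{and}\qquad
 (ka_g+a_i)\T\hat r\geq0\quad(i\in T\setminus\{g\}).
\end{equation}
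Suppose $\hat r\neq r'$. If $a_g\T\hat r>0$, then $g$ is kept,
and~\eqref{eq:weak} implies $((k+1)a_g+a_i)\T\hat r>0$, which is (ii) for
$k+1$. If $a_g\T\hat r=0$, then~\eqref{eq:weak} says that
$a_i\T\hat r\geq0$ for all $i\in T$, and $(*)$ supplies a new $g$
satisfying (ii).

If the procedure does not stop earlier, then after iteration $d-1$ all
members of $W$ are tight on $[x,x^+]$, and so $r(W)=r'$.
\end{proof}

\begin{namedproof}{of Theorem~\ref{thm:follow}}
For (a), apply Lemma~\ref{lem:turn} at each of the $L-1$ inner vertices
of the path, and traverse the last edge with one more pivot. This takes
at most $(d-1)(L-1)+1\leq(d-1)L$ pivots.

For (b), Lemma~\ref{lem:cleanup} suffices if the initial vertex is
optimal. Otherwise Lemma~\ref{lem:escape} makes some improving edge
available. Extend this edge by at most $D(P,c)$ further edges to a
monotone path ending at an optimal vertex, follow that path as in (a),
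and apply Lemma~\ref{lem:cleanup}. The total is at most
$(d-1)+\big((d-1)D(P,c)+1\big)+d$.
\end{namedproof}

An iteration inverts one $d\times d$ matrix and scans at most $n$
inequalities, which takes $O(nd+d^3)$ operations. The multipliers of the
final basis give an optimal dual solution of the original LP, by
distributing the multiplier of each added inequality over its two terms.

\paragraph{Optimality of the overhead.}
No description allows a substantially smaller number of pivots per edge.

\begin{proposition}\label{prop:tight}
For all $d\geq2$ and $L\geq1$ there are a $d$-polytope $P$ and an
objective $c$ with $D(P,c)=L$ such that, in every description of $P$, at
least $d\lfloor L/2\rfloor$ Simplex pivots are needed from some vertex.
\end{proposition}
\begin{proof}
Take a simplex $S\subseteq\R^{d-1}$ with the origin in its interior. Let
$P$ be the convex hull of the sets $\{i\}\times(1+i(L-i))S$ for
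$i=0,\ldots,L$, and maximize $x_1$. The scaling factor is strictly
concave in $i$, so every proper face lies in a slab $i\leq x_1\leq i+1$,
and corresponding vertices of consecutive levels are adjacent. Thus
$D(P,c)=L$, and a path from level $0$ to level $L$ visits every level. A
valid inequality with nonzero normal cannot be tight at both levels $i$
and $i+2$. Bases at these levels are therefore disjoint, and at least $d$
pivots lie between them.
\end{proof}

\begin{remark}
One random combination per pair can replace~\eqref{eq:completion}. For
$i<j$, add the inequality $h_{ij}=h_{ji}$ obtained as inequality $i$ plus
$t_{ij}$ times inequality $j$, with the $t_{ij}$ independent and uniform
in $[1,2]$. The line spanned by $r(W)$ does not depend on $t_{ij}$ if
$h_{ij}\notin W$. So, with probability one, for all such $W$ the normal
of $h_{ij}$ is orthogonal to $r(W)$ only if both $a_i$ and $a_j$ are. Now
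run Algorithm~\ref{alg:turn} with
$H(g,k)=\{g\}\cup\{h_{gi}:i\in T\setminus\{g\}\}$, requiring strictness
in (ii) only for $h\notin W$. Members of $H(g,k)\cap W$ are orthogonal to
$y^w$ and play no role. For the others, strictness follows from
$a_h\T r\geq0$ and $a_g\T r>0$. Hence Theorem~\ref{thm:follow} also holds
with these $\binom n2$ added inequalities.
\end{remark}

\begin{remark}\label{rem:three}
For the facet description of a $3$-polytope, nothing needs to be added.
Here $T$ and the initial $W$ consist of two facets each, and a member of
$T\setminus W$ has positive inner product with $r$. Run
Algorithm~\ref{alg:turn} with $T\setminus W$ in place of $H(g,k)$. After
one iteration, one member of $T$ is in the wall. If the other is
orthogonal to the new direction we are done. Otherwise its inner product
with that direction is positive, and a second iteration finishes.
\end{remark}

\section{Bounded monotone diameter and arbitrarily many pivots}\label{sec:four}

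Both lower bounds rest on a monotone path of three edges that Simplex
pivots cannot follow.

\paragraph{The gate.}
Consider the polytope
\[
 G=\{(p,s,z_1,z_2):\ 0\leq z_1\leq s,\ \ 0\leq z_2\leq s,\ \ s\leq1,\ \ |p|\leq1+s\}.
\]
Its vertices are $u^\pm=(\pm1,0,0,0)$ and the vertices
$w^\pm_z=(\pm2,1,z)$, $z\in\{0,1\}^2$, of a cube. Its edges are those of
the cube, the edge $[u^-,u^+]$, and the edges $[u^-,w^-_z]$ and
$[u^+,w^+_z]$. An objective is \emph{forward} if it has positive
coefficients on $z_1$ and $z_2$ and increases along
$w^-_z,u^-,u^+,w^+_z$ for every $z$.

Five facets meet at $u^\pm$: the four \emph{sides} $z_j\geq0$ and
$z_j\leq s$, whose normals have rank three, and the \emph{end}
$\pm p\leq1+s$. A basis at $u^\pm$ thus consists of the end and three
sides. We call it \emph{shut} if it contains both $z_1\leq s$ and
$z_2\leq s$.

\begin{lemma}\label{lem:gate}
The following hold for every forward objective.
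\begin{enumerate}[label=(\alph*)]
\item A pivot that reaches $u^-$ along $[w^-_{11},u^-]$ produces a shut
basis.
\item Every Simplex pivot from a shut basis at $u^-$ produces a shut
basis at $u^+$.
\item Every improving basic direction of a shut basis at $u^+$ points to
a vertex $w^+_z$ with $z\neq00$.
\end{enumerate}
\end{lemma}
\begin{proof}
The edge in (a) lies on exactly three facets, so all three belong to the
new basis. They include $z_1\leq s$ and $z_2\leq s$.

For (b) and (c), assume by symmetry that the third side in the basis is
$z_1\geq0$. Releasing the end, $z_1\geq0$, $z_1\leq s$ and $z_2\leq s$
gives, up to positive scaling, the directions
\[
 u^\mp-u^\pm,\qquad w^\pm_{11}-u^\pm,\qquad w^\pm_{01}-u^\pm,\qquad(0,0,0,-1).
\]
At $u^-$ only the first is improving, and it keeps the three sides in the
basis. At $u^+$ only the second and the third are improving.
\end{proof}

So pivots that arrive from $w^-_{11}$ cannot continue to $w^+_{00}$. The
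lemma involves only the facets at $u^\pm$, and therefore applies to any
polytope that has the same cones of feasible directions as $G$ at these
two vertices.

We now place $N$ gates along a curve of degree four. Their exits
$w^+_{00}$ will be pairwise adjacent, while the pivots are confined to
vertices with narrow normal cones and must advance one step at a time. A
related confinement, near a parabolic shadow, is used by
Black~\cite{BlackLattice} to obtain long monotone paths.

\paragraph{A subdivision of the plane.}
Let $\Sigma=\{11,01,10,00,e,e'\}$, and define affine functions
$\ell_\sigma(\xi)=\zeta_\sigma\T\xi-h_\sigma$ on $\R^2$ for
$\sigma\in\Sigma\cup\{*\}$ by
\begin{gather*}
 \ell_{11}=0,\qquad\ell_{01}=\xi_1-2,\qquad\ell_{10}=\xi_2-2,\qquad
 \ell_{00}=\xi_1+\xi_2-4,\\
 \ell_e=2\xi_1-3\xi_2-3,\qquad\ell_{e'}=2\xi_2-3\xi_1-3,\qquad
 \ell_*=\tfrac12(\xi_1+\xi_2-3).
\end{gather*}
For $\sigma\in\Sigma$, the \emph{cell} $K_\sigma$ is the set where
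$\ell_\sigma$ is largest among the six functions indexed by $\Sigma$. The
following facts are checked by substitution.
\begin{enumerate}[label=(K\arabic*)]
\item We have $K_{11}=\conv\{(2,2),(2,\frac13),(\frac13,2),(-3,-3)\}$ and
$K_{01}=\conv\{(2,2),(2,\frac13),(7,2)\}$, and $K_{10}$ is the mirror
image of $K_{01}$. All three lie in the interior of $10K_{11}$.
\item For $\sigma\in\{11,01,10\}$, the point $\zeta_\sigma$ is interior
to $\conv\{\zeta_{00},\zeta_e,\zeta_{e'}\}$, and
$h_\sigma<\min\{h_{00},h_e,h_{e'}\}$.
\item Each $K_\sigma$ has an interior point $\xi^\sigma$ with
$\ell_\sigma(\xi^\sigma)>\ell_*(\xi^\sigma)$ such that $\xi^\sigma/10$ is
interior to $K_{11}$ and $10\xi^\sigma$ is interior to $K_{00}$. For
$\sigma=11,01,00,e$ take $(1,1)$, $(3,1)$, $(3,3)$, $(\frac{15}2,2)$, and
use mirror images for $10$ and $e'$.
\end{enumerate}

\paragraph{The polytope.}
Fix $N$. We choose $\beta>0$ sufficiently small, and then $\eps>0$
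sufficiently small. Constants in $O(\eps)$ may depend on $N$ and $\beta$.
Let $t_i=i/(2N)$ and
\[
 \gamma(t)=\big(t,\ t^2,\ \beta(10t^3-t^4),\ \beta(-10t^3-t^4)\big).
\]
For $m=1,\ldots,N$, \emph{stage} $m$ consists of the two \emph{layers}
$i=2m-1$ and $i=2m$, with points
\[
 [i,\sigma]=\gamma(t_i)+\eps\,(0,10^mh_\sigma,\zeta_\sigma)\qquad(\sigma\in\Sigma),
\]
and of the two \emph{gate points} between them,
\[
 u^\pm_m=\tfrac{2\mp1}4\gamma(t_{2m-1})+\tfrac{2\pm1}4\gamma(t_{2m})
 +\eps\,(0,10^mh_*,\zeta_*).
\]
Let $P$ be the convex hull of these $14N$ points. We call $[2m,00]$ the
\emph{hub} of stage $m$.

For $\tau\in\R$ and $\xi\in\R^2$, let $c_{\tau,\xi}=(\tau,-1,\xi)$ and
$f(t)=c_{\tau,\xi}\T\gamma(t)$. The value of $c_{\tau,\xi}$ at a point
$[i,\sigma]$ of stage $m$ is
\begin{equation}\label{eq:value}
 f(t_i)+\eps\,10^m\ell_\sigma(\xi/10^m).
\end{equation}
At a gate point one has the corresponding average of two values of $f$,
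with $\ell_*$ in place of $\ell_\sigma$.

Let $X=[-10^{N+1},10^{N+1}]^2$. For small $\beta$ we have $f''\leq-1$ on
$[0,1]$ for all $\tau$ and all $\xi\in X$. The differences
$f(t_{i+1})-f(t_i)$ then decrease by at least $1/(2N)^2$ at each step,
while the second term of~\eqref{eq:value} is $O(\eps)$. For small $\eps$
this gives the following locality property.
\begin{enumerate}[label=(L)]
\item For $\xi\in X$, all points maximizing $c_{\tau,\xi}$ belong to two
consecutive layers or are gate points between these layers. If
$f(t_{i+1})-f(t_i)=O(\eps)$, these are the layers $i$ and $i+1$.
\end{enumerate}

\begin{lemma}\label{lem:edges}
All $14N$ points are vertices of $P$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item For every $\sigma\in\Sigma$, consecutive points of the sequence
$[2m-2,00]$, $[2m-1,\sigma]$, $[2m,\sigma]$, $[2m+1,11]$ are adjacent,
as far as they exist.
\item The hubs are pairwise adjacent.
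\item There is an affine bijection with $w^-_z\mapsto[2m-1,z]$,
$w^+_z\mapsto[2m,z]$ and $u^\pm\mapsto u^\pm_m$. At $u^\pm_m$, the image
of $G$ has the same cone of feasible directions as $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $\xi=10^m\xi^\sigma\in X$. By (K3) and~\eqref{eq:value}, each of
the four points is the unique best point of its layer. Choose $\tau$ so
that two consecutive ones have the same value. Gate points between them
have smaller value, because $\ell_*(\xi^\sigma)<\ell_\sigma(\xi^\sigma)$.
By (L), the two points are the only maximizers.

(b) Let $i\neq j$ be even and $A=t_i^2+4t_it_j+t_j^2\in(0,6]$. Up to an
additive constant, $-(t-t_i)^2(t-t_j)^2/A$ equals
$c_{\tau,\xi}\T\gamma(t)$ for some $\tau$ and
\[
 \xi=\frac1{\beta A}\Big(\frac12+\frac{t_i+t_j}{10},\
 \frac12-\frac{t_i+t_j}{10}\Big).
\]
Here $0<\xi_2\leq\xi_1\leq\frac73\xi_2$, so
$\zeta_{00}\T\xi>\zeta_\sigma\T\xi$ for all $\sigma\neq00$. For small
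$\beta$, the point $\xi/10^m$ is therefore interior to $K_{00}$ for all
$m\leq N$. Change $\tau$ by $O(\eps)$ so that $[i,00]$ and $[j,00]$ have
the same value. They are the unique best points of their layers. The
other layers and all gate points are worse by an amount that stays
bounded away from zero as $\eps\to0$.

(c) The two layers of stage $m$ are translates of each other, $[i,z]$
depends affinely on $z$, and $u^+_m-u^-_m$ is half the translation
vector. So the affine map exists. The images of the $w^\pm_z$ span a
hyperplane. This hyperplane misses $u^-_m$, since $\ell_z(2,2)=0$ for all
$z$ while $\ell_*(2,2)=\frac12$. Hence the map is bijective.

It remains to see that the images of the sides and ends are valid for
$P$. For the four sides, take $\xi/10^m\in\{(2,1),(1,2),(3,2),(2,3)\}$
and choose $\tau$ with $f(t_{2m-1})=f(t_{2m})$. At each of these four
points, $\ell_*$ equals two of the $\ell_z$ and exceeds the remaining
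functions. For the two ends, take $\xi/10^m=(2,2)$ and choose $\tau$ with
$f(t_{2m})-f(t_{2m-1})=\pm2\eps10^m$. In all six cases the maximizers
within stage $m$ are exactly the vertices of the facet in question, and
by (L) they are maximizers over $P$.

Parts (a) and (c) also show that every point is a vertex.
\end{proof}

\begin{lemma}\label{lem:diameter}
The monotone diameter of $P$ is at most $400$.
\end{lemma}
\begin{proof}
Let $c$ be any unit vector, $f(t)=c\T\gamma(t)$ and
$\Delta_i=f(t_{i+1})-f(t_i)$. Since $f$ is a nonconstant polynomial of
degree at most four, $\Delta_i$ is a nonzero polynomial in $i$ of degree
at most three. So at most three indices satisfy
$\Delta_i\Delta_{i+1}<0$. By compactness of the unit sphere, there is
also a $\delta>0$, independent of $c$ and $\eps$, such that at most three
indices satisfy $|\Delta_i|\leq\delta$.

Call stage $m$ \emph{regular} if $1<m<N$ and
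$\Delta_{2m-2},\ldots,\Delta_{2m+1}$ are all larger than $\delta$ or all
smaller than $-\delta$. Each index occurs in this condition for at most
two stages. Hence at most $2+6+6=14$ stages are irregular, and they
contain at most $196$ vertices.

Every vertex of a regular stage $m$ has a monotone path of at most five
edges to a hub. If the differences are positive, use a final part of one
of the paths
\begin{gather*}
 [2m-1,\sigma],\ [2m,\sigma],\ [2m+1,11],\ u^-_{m+1},\ u^+_{m+1},\ [2m+2,00];\\
 u^-_m,\ u^+_m,\ [2m,00].
\end{gather*}
If they are negative, use a final part of one of the paths
\begin{gather*}
 [2m,\sigma],\ [2m-1,\sigma],\ [2m-2,00];\\
 u^+_m,\ u^-_m,\ [2m-1,11],\ [2m-2,00].
\end{gather*}
All steps are edges by Lemma~\ref{lem:edges}, and each gains at least
$\delta/4-O(\eps)>0$. In particular, every vertex that is better than all
hubs belongs to an irregular stage.

Now start anywhere and follow improving edges. Within $196$ steps we
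reach an optimal vertex or a regular stage. In the latter case, six more
steps suffice to reach a best hub, by Lemma~\ref{lem:edges}(b). Every
monotone path from there has at most $196$ edges.
\end{proof}

\begin{namedproof}{of Theorem~\ref{thm:four}}
Only the lower bound remains. Take the objective $c_{3,0}$. Since
$3t-t^2$ is increasing on $[0,1]$, the layers are ordered by their
indices, with $u^-_m$ and then $u^+_m$ between layers $2m-1$ and $2m$.
Within a layer, the label $11$ is best, and it is the only label better
than $01$ or $10$. On each copy of $G$ the objective is forward.

Call the vertices $[2m-1,11]$, $[2m,11]$, $[2m,01]$ and $[2m,10]$
\emph{slow}. We claim that an improving edge from a slow vertex
$[i,\sigma]$ of stage $m$ either ends at a slow vertex of layer $i$ or
$i+1$, or is the edge from $[2m-1,11]$ to $u^-_m$. If the edge ends at a
gate point, this follows from Lemma~\ref{lem:edges}(c). So let it end at
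$[j,\sigma']$, where $j\geq i$, and let $(\tau,\rho,\xi)$ be an objective
that is maximized exactly on this edge.

The label $\sigma$ maximizes $\rho10^mh_\sigma+\zeta_\sigma\T\xi$ over
$\Sigma$. By (K2), either $\rho<0$ or $(\rho,\xi)=0$. The second case is
impossible, as the whole layer would then be optimal. We may therefore
assume $\rho=-1$, and then $\xi\in10^mK_\sigma\subseteq X$. By (L) we
have $j\leq i+1$. There are three cases.
\begin{enumerate}[label=(\roman*)]
\item If $j=i$, then $\sigma'=11$, because the edge is improving.
\item If $j=i+1$ and $i$ is even, then $\xi$ is interior to
$10^{m+1}K_{11}$ by (K1), so $\sigma'=11$.
\item If $j=i+1$ and $i$ is odd, the two layers are translates, so
$[i,\sigma']$ is a maximizer as well. Hence $\sigma'=\sigma=11$.
\end{enumerate}
This proves the claim.

Start at any basis of $[1,11]$. By the claim, the pivots can leave the
slow vertices only along an edge from $[2m-1,11]$ to $u^-_m$. By
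Lemmas~\ref{lem:gate} and~\ref{lem:edges}(c), they then proceed to
$u^+_m$ and from there to a slow vertex of layer $2m$. Thus they visit
every layer before reaching the optimum $[2N,11]$.
\end{namedproof}

\section{Hiding an arbitrary LP behind one gate}\label{sec:reduction}

In Section~\ref{sec:four} each gate is used once, so the number of pivots
is limited by the number of gates. To prove
Theorem~\ref{thm:reduction}, we use a single gate, together with a
mechanism that returns to its entrance whenever progress is possible in
$Q$. The exit that pivots cannot use will lead to the top of $Q$.

\paragraph{A reusable gate.}
We write $\pi=(p,s,z_1,z_2)$ and $w^\pm=w^\pm_{11}$, and use the forward
objective $\varphi(\pi)=3p+z_1+z_2$. Let
\[
 \Gamma=\{\pi\in G:\ p-z_1-z_2\leq\tfrac32\}.
\]
The new inequality cuts off only $w^+_{00}$, so $\Gamma$ has $13$
vertices. One of them is the midpoint $y$ of $[u^+,w^+_{00}]$. Put
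\[
 U=\{w^-,\,u^-,\,u^+,\,w^+_{01},\,w^+_{10},\,w^+\}.
\]
The $\varphi$-increasing edges of $\Gamma$ that start in $U$ are
\begin{equation}\label{eq:list}
\begin{gathered}
 w^-\to u^-,\qquad w^-\to w^+,\qquad u^-\to u^+,\qquad
 w^+_{01}\to w^+,\qquad w^+_{10}\to w^+,\\
 u^+\to w^+_z\ \ (z\neq00),\qquad u^+\to y .
\end{gathered}
\end{equation}

For $q\in\R^m$ let $\bar q=\sum_gq_g$, and let
$S=\{q\geq0:\bar q\leq6\}$, a simplex with vertices $0$ and $6e_g$.
Define
\[
 \Omega=\{(\pi,q)\in\Gamma\times S:\ \bar q\geq\kappa(\pi)\},\qquad
 \kappa(\pi)=3-p-10(2-z_1-z_2).
\]
We have $\kappa(w^+)=1$, $\kappa(w^-)=5$, and $\kappa<0$ at all other
vertices of $\Gamma$. So the inequality $\bar q\geq\kappa(\pi)$ cuts off
exactly the two adjacent vertices $(w^\pm,0)$ of $\Gamma\times S$, both
nondegenerate, and it is tight at no vertex of $\Gamma\times S$. It
creates a \emph{new} vertex on each of their other edges. Among the new
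vertices are $(w^+,e_g)$ and $(w^-,5e_g)$.

\begin{lemma}\label{lem:omega}
The monotone diameter of $\Omega$ is at most $46$.
\end{lemma}
\begin{proof}
At each vertex of $\Omega$, at most one coordinate of $q$ is nonzero. Any
vertex and any optimal vertex therefore lie in a common face on which all
but two coordinates of $q$ are set to zero. This face has dimension six
and $13\cdot3-2+2\cdot5=47$ vertices. Follow improving edges within it.
\end{proof}

\paragraph{Attaching $Q$.}
Let $Q=\{x:a_g\T x\leq b_g,\ g=1,\ldots,m\}$ be the facet description of
$Q$, and let $t$ be its optimal vertex. For a vertex $v$, write
$c=\sum_g\lambda_g(v)a_g$, where $\lambda_g(v)=0$ if $g$ is not tight at
$v$. The edge that leaves the facet $g$ at $v$ is improving if and only
if $\lambda_g(v)<0$. For small $\eta>0$, let
\begin{gather*}
 P_0=\{(x,\pi,q):\ (\pi,q)\in\Omega,\ \ a_g\T x+\eta q_g\leq b_g\ \ (g=1,\ldots,m)\},\\
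 C(x,\pi,q)=c\T x+\eta^2\big(\varphi(\pi)-\bar q\big).
\end{gather*}
As $Q$ is simple, small changes of its right-hand side do not change
which sets of inequalities are tight on its faces. Hence $P_0$ is
combinatorially $Q\times\Omega$; it is a deformed product in the spirit
of~\cite{AZ}. We denote its vertices by $[v,\omega]$, where $v$ and
$\omega=(\pi,q)$ are vertices of $Q$ and $\Omega$. The value of $C$ at
$[v,\omega]$ is
\begin{equation}\label{eq:lex}
 c\T v\ -\ \eta\,\lambda(v)\T q\ +\ \eta^2\big(\varphi(\pi)-\bar q\big).
\end{equation}
For small $\eta$, vertices are compared lexicographically by the three
terms of~\eqref{eq:lex}.

Let $F$ be the facet of $P_0$ on which $p-z_1-z_2=\frac32$. Choose a
point $o$ that violates the inequality of $F$ and strictly satisfies the
other facet inequalities. We choose it so close to the vertex
$[t,(y,0)]$ of $F$ that it is better than all $[v,\omega]$ with
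$v\neq t$, and worse than $[t,(w^+_{01},0)]$. Finally, let
$P=\conv(P_0\cup\{o\})$.

The graph of $P$ is that of $P_0$ with $o$ joined to all vertices of $F$.
The facets of $P$ are the facets of $P_0$ other than $F$, together with
one pyramid over each facet of $F$. Since $P_0$ is defined by $2m+10$
inequalities, $P$ has at most $2(2m+9)$ facets. At vertices of $P_0$
outside $F$, the polytopes $P$ and $P_0$ have the same facets and edges.

\begin{lemma}\label{lem:short}
$D(P,C)\leq102$.
\end{lemma}
\begin{proof}
From a vertex $[t,\omega]$, an optimal vertex is reached within $46$
steps by Lemma~\ref{lem:omega}. The vertex $o$ is not optimal, so it has
a better neighbor, which must be of the form $[t,\omega]$.

Now start at $[v,\omega]$ with $v\neq t$. Within $46$ steps we reach a
best vertex with the same $v$. By~\eqref{eq:lex}, this is
$[v,(w^+,6e_g)]$ for some $g$ with $\lambda_g(v)<0$. One more step
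replaces $v$ by its better neighbor $v'$ outside the facet $g$, so that
$\lambda_g(v')=0$. If $v'=t$, we finish as above. Otherwise choose $h$
with $\lambda_h(v')<0$, keep $v'$ fixed, and follow the path
\begin{align*}
 (w^+,6e_g)&\to(w^+,e_g)\to(w^+,e_h)\to(w^-,5e_h)\to(w^-,6e_h)\\
 &\to(u^-,6e_h)\to(u^+,6e_h)\to(y,6e_h)
\end{align*}
in $\Omega$. Its second and third steps are the intersections of the
hyperplane $\bar q=\kappa(\pi)$ with the two-dimensional faces
$\{w^+\}\times\conv\{0,6e_g,6e_h\}$ and $[w^-,w^+]\times[0,6e_h]$. The
other steps lie on edges of $\Gamma\times S$. So all seven steps are
edges.

They are also improving. The first leaves the second term
of~\eqref{eq:lex} unchanged and increases the third. The next three
increase the second term, and the last three keep $q$ fixed and increase
$\varphi$. The path ends in $F$, so we can step to $o$ and finish as
above. The total is at most $46+1+7+2+46=102$.
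\end{proof}

\paragraph{The pivots never reach $F$.}
Call $[v,\omega]$ \emph{slow} if $\omega=(\pi,q)$ is new or has
$\pi\in U$. No slow vertex lies in $F$.

At a vertex with $\pi=u^\pm$, the tight inequalities are the five of $G$,
which involve only $\pi$, and a linearly independent family involving
only $(x,q)$. A basis at such a vertex consists of this entire family and
a basis of $G$. We call it shut if the basis of $G$ is shut.

\begin{lemma}\label{lem:invariant}
Simplex pivots in the facet description of $P$ preserve the following
property: the current vertex is slow, and if it has $\pi=u^\pm$, then the
basis is shut.
\end{lemma}
\begin{proof}
Suppose first that $\pi=u^\pm$. Releasing an inequality in $(x,q)$
changes neither $\pi$ nor the basis of $G$. Releasing an inequality of
$G$ keeps $(x,q)$ fixed and gives a basic direction of $G$, which must
increase $\varphi$. By Lemma~\ref{lem:gate}(b) and (c), the pivot either
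produces a shut basis with $\pi=u^+$, or moves towards some $w^+_z$ with
$z\neq00$. In the latter case it ends at $\pi=w^+_z$ or at a new vertex.

Every other slow vertex is nondegenerate, so the pivot traverses an
improving edge. If this edge changes $v$, then $\omega$ stays the same.
If it lies in the hyperplane $\bar q=\kappa(\pi)$, it ends at a new
vertex, and no new vertex has $\pi=u^\pm$. Otherwise it corresponds to
part of an edge of $\Gamma\times S$. If $q$ changes along that edge, then
$\pi$ is constant and belongs to $U\setminus\{u^-,u^+\}$.

It remains to consider the case that $q$ is constant. Then we move along
a $\varphi$-increasing edge of $\Gamma$ that starts in
$U\setminus\{u^-,u^+\}$. (For a new vertex, this edge starts at $w^-$ or
$w^+$.) By~\eqref{eq:list}, we reach a slow vertex. It has $\pi=u^\pm$
only if we arrive along $[w^-,u^-]$. In that case $z_1\leq s$ and
$z_2\leq s$ belong to the basis and are not released, so the new basis is
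shut.
\end{proof}

\begin{namedproof}{of Theorem~\ref{thm:reduction}}
We have already bounded the number of facets and $D(P,C)$. Let $v_0$ be a
vertex of $Q$ whose shortest monotone path to $t$ has $D(Q,c)$ edges, and
start at the nondegenerate slow vertex $[v_0,(w^+,6e_1)]$. By
Lemma~\ref{lem:invariant}, the pivots never reach $o$ and use only edges
of $P_0$. By~\eqref{eq:lex}, each pivot leaves $v$ unchanged or moves it
along an improving edge of $Q$. Every optimal vertex has $v=t$, so at
least $D(Q,c)$ pivots are needed.
\end{namedproof}

\begin{namedproof}{of Corollary~\ref{cor:hirsch}}
Among polytopes of a given dimension with $m$ facets, the largest
diameter is attained by a simple polytope $Q$~\cite{KW}. Take two
vertices of $Q$ at maximum distance and a generic objective $c$ that is
maximized at one of them. Then $D(Q,c)$ is at least the diameter of $Q$,
and Theorem~\ref{thm:reduction} applies.
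\end{namedproof}

\paragraph{What remains open.}
In Theorem~\ref{thm:four} the paths are short for all objectives, but the
number of pivots is only polynomial in the number of facets. In
Corollary~\ref{cor:hirsch} the number of pivots is superpolynomial, but
the paths are short only for the objective being optimized. We do not
know whether one family can have both properties. We also do not know
whether polynomially many pivots suffice on half-integral polytopes
without the completion.

\paragraph{AI Disclosure.}
This paper was written by Claude, an AI system. Its proofs have not been
refereed or checked by computer.

\end{document}
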